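\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\Box$}

\title{Robin and Ventcel Schwarz algorithms with cross points:\\ sharp iteration counts with and without GMRES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fourier analysis on two half-planes predicts that non-overlapping optimized Schwarz algorithms need $O(h^{-1/2})$ iterations with Robin conditions and $O(h^{-1/4})$ with Ventcel conditions. Experiments suggest that GMRES takes a further square root. We prove these predictions for general decompositions with cross points in 2D and 3D, for finite elements of any degree, on matching or non-matching grids. With one coarse unknown per interface, GMRES needs $O((H/h)^{1/4})$ iterations in the Robin case and $O((H/h)^{1/8})$ in the Ventcel case, with no logarithmic factor and independently of the number of subdomains. A two-subdomain example shows that no fixed choice of the parameters improves the exponents. We also obtain the Robin exponents for the NICEM method.
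\end{abstract}

\section{Introduction}
The New Interface Cement Equilibrated Mortar (NICEM) method of \cite{GJMN} makes it possible to run Schwarz algorithms with Robin conditions on grids that do not match. Japhet, Maday and Nataf \cite{JMN14} proved that the iteration converges, without a rate. They observed that GMRES accelerates it, and they presented their analysis as a step towards Ventcel conditions (see also \cite{JMN12}). This paper determines how fast such algorithms are.

We first recall the algorithm at the continuous level. To solve ${\cal L}u=f$ in a domain $\Omega$ split into non-overlapping subdomains $\Omega^k$, one iterates
\begin{align*}
{\cal L}u_k^{n+1}&=f&&\text{in }\Omega^k,\\
(\partial_{{\bf n}_k}+\alpha-\beta\Delta_\G)u_k^{n+1}&=(-\partial_{{\bf n}_\ell}+\alpha-\beta\Delta_\G)u_\ell^{n}&&\text{on }\partial\Omega^k\cap\partial\Omega^\ell ,
\end{align*}
where $\partial_{{\bf n}_k}$ is the conormal derivative and $\Delta_\G$ the tangential Laplacian. The Robin case $\beta=0$ is due to Lions \cite{Lions}. Second order, or Ventcel, conditions were optimized in \cite{JNR}. For two half-planes, the best convergence factors are $1-O(h^{1/2})$ and $1-O(h^{1/4})$ respectively \cite{Gander}. In practice the iteration is accelerated by a Krylov method, and the iteration count is then observed to fall to its square root \cite{Gander,GH}.

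Only part of this picture has been proved for general decompositions. Robin estimates of order $h^{1/2}$ are known in several settings \cite{QX,Lui09,Loisel}. Second order conditions were analyzed for two subdomains in \cite{Lui10}. Cross points are a known difficulty \cite{GK,GS}. In their presence there are convergence theorems for general impedances \cite{DNT,Pechstein}, and mesh independent rates if the impedance and the exchange are made non-local \cite{CP}. The interface operator is not normal, and GMRES has been estimated by enclosing its spectrum in a disc \cite{LNS}, which gives no square root, or its field of values in a rectangle, for two subdomains \cite{GL}. The square root cannot be expected from algebra alone. For the closely related ADMM iteration, Zhang and White \cite{ZW} derive it from assumptions on the complex eigenvalues and on near-normality, and show that it fails in the worst case.

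Let $H$ be the size of the subdomains. We prove that the number of iterations needed to halve the residual is at most a constant times the entries of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c||c|c|}\hline
 & $\alpha$ & $\beta$ & relaxed Schwarz & GMRES\\\hline
Robin & $(hH)^{-1/2}$ & $0$ & $(H/h)^{1/2}$ & $(H/h)^{1/4}$\\\hline
Ventcel & $h^{-1/4}H^{-3/4}$ & $h^{3/4}H^{1/4}$ & $(H/h)^{1/4}$ & $(H/h)^{1/8}$\\\hline
\end{tabular}
\end{center}
The parameters are constant and no term is added at cross points. To our knowledge, both GMRES bounds and the Ventcel bound for the Schwarz algorithm are new for general decompositions, even on matching grids.

The main step is to show that the interface operator is almost self-adjoint on its slow modes. This confines its spectrum near the origin to a cusp around the real axis, with a resolvent bound outside the cusp. The cusp is thin enough for polynomials to converge as they do on an interval.

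Section~\ref{s:def} defines the discretization. Section~\ref{s:algo} describes the algorithms and states the convergence theorems. Section~\ref{s:an} proves them and gives an error estimate on arbitrary grids. Section~\ref{s:par} shows that the exponents are sharp. Two proofs are deferred to the appendices.

\section{Definition of the method}\label{s:def}
Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded Lipschitz polygon or polyhedron. For $f\in L^2(\Omega)$ we consider
\begin{equation}\label{pb}
u-\operatorname{div}(\kappa\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Let $\T_H$ be a conforming simplicial mesh of size $H\le1$ which is uniformly regular, that is, shape regular and quasi-uniform. Each subdomain $\Omega^k$ is a Lipschitz domain made of at most $N_0$ simplices of $\T_H$. The matrix $\kappa$ is symmetric positive definite and constant in each subdomain. A \emph{face} is a simplex of dimension $d-1$, and the interface $\G^{k,\ell}$ is the union of the faces shared by $\Omega^k$ and $\Omega^\ell$.

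Let $H^1_*(\Omega^k)$ consist of the $H^1$ functions that vanish on the faces of $\Omega^k$ lying in $\partial\Omega$. We set
\[
Z=\prod_kH^1_*(\Omega^k),\qquad a(u,v)=\sum_k\int_{\Omega^k}\kappa\nabla u_k\cdot\nabla v_k+u_kv_k,\qquad \|v\|_*^2=a(v,v).
\]
For a family $\psi=(\psi_{k,\ell})$, with one function on each side of each interface, we write
\[
\|\psi\|_{0,\G}^2=\sum_{k,\ell}\|\psi_{k,\ell}\|^2_{L^2(\G^{k,\ell})},\quad
|\psi|_{1,\G}=\|\nabla_\G\psi\|_{0,\G},\quad
(\Pi\psi)_{k,\ell}=\psi_{\ell,k},\quad[\psi]=\psi-\Pi\psi .
\]
This notation applies to $v\in Z$ through its traces. We also set $P=\frac12(Id+\Pi)$ and $Q=\frac12(Id-\Pi)$.

\subsection{Discrete case}
Each $\Omega^k$ carries its own uniformly regular simplicial mesh of size $h$, which resolves the faces of $\partial\Omega^k$. Since $h$ matters only up to a constant, we take $H/h$ to be a power of two. Let $X_h^k\subset H^1_*(\Omega^k)$ be the space of continuous $\PP_p$ elements, $p\ge1$, and let $X=\prod_kX^k_h$.

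A \emph{cement} consists of finite dimensional spaces $W^{k,\ell}=W^{\ell,k}\subset L^2(\G^{k,\ell})$ and linear maps $B_{k,\ell}:X_h^k\to W^{k,\ell}$. These define $B:X\to W=\prod_{k,\ell}W^{k,\ell}$ and the constrained space
\[
V=\{v\in X:\ [Bv]=0\}.
\]
The discrete problem is: find $u_h\in V$ such that
\begin{equation}\label{pbh}
a(u_h,v)=\int_\Omega fv\qquad\forall v\in V .
\end{equation}
We make the following assumptions for all $v\in X$. The third is needed only when $\beta>0$.
\begin{itemize}
\item[(C1)] $\|Bv-v\|_{0,\G}\le Ch|v|_{1,\G}$.
\item[(C2)] There is $e\in v+V$ with $\|e\|_{0,\G}\le C\|[Bv]\|_{0,\G}$.
\item[(C3)] The elements of $W^{k,\ell}$ are Lipschitz, and $|Bv|_{1,\G}\le C|v|_{1,\G}$. For each $k$ the functions $B_{k,\ell}v_k$, completed by zero on the faces in $\partial\Omega$, form a continuous function on $\partial\Omega^k$.
\end{itemize}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\Omega$, $N_0$, $p$, the regularity of the meshes, the extreme eigenvalues of $\kappa$ and the constants in these assumptions.

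\subsection{Examples of cements}\label{s:ex}
\emph{(a) Matching grids.} Let $B$ be the trace. Then \eqref{pbh} is the conforming method. Conditions (C1) and (C3) are trivial, and (C2) follows by averaging nodal values.

\medskip\noindent
\emph{(b) Mortar elements.} Let $\tilde W^{k,\ell}$ be the mortar multiplier space built on the mesh of $\Omega^k$, and $\pi_{k,\ell}$ the $L^2$ projection onto it. We assume the usual approximation and stability properties (see \cite{BMP,BB} in 2D, and \cite{BD} for $\PP_1$ elements in 3D):
\begin{itemize}
\item[(M)] $\|\psi-\pi_{k,\ell}\psi\|_{L^2}\le Ch\|\nabla_\G\psi\|_{L^2}$ for $\psi\in H^1(\G^{k,\ell})$. Each $\psi\in\tilde W^{k,\ell}$ equals $\pi_{k,\ell}e$ for some $e\in X_h^k$ that vanishes on $\partial\Omega^k\setminus\G^{k,\ell}$ and satisfies $\|e\|_{L^2(\G^{k,\ell})}\le C\|\psi\|_{L^2(\G^{k,\ell})}$.
\end{itemize}
Choose one side $k$ of each interface, and let both $B_{k,\ell}$ and $B_{\ell,k}$ be $\pi_{k,\ell}$. Then (C1) and (C2) follow from (M), so this cement may be used with Robin conditions.

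\medskip\noindent
\emph{(c) Arbitrary grids.} The following cement treats both sides alike, and is close to the three-field method \cite{BM}. Refine $\T_H$ uniformly to a mesh of size $\bar h=2^mh\le H$. Let $W^{k,\ell}$ consist of the continuous piecewise polynomials of degree $p+d-1$ on its faces in $\G^{k,\ell}$. Let $\Phi^k$ be the analogous space on $\partial\Omega^k$, with zero values on the faces in $\partial\Omega$. To define $Bv$ on $\partial\Omega^k$, take a Scott--Zhang interpolant \cite{SZ} of $v_k$ in $\Phi^k$, based on averages over faces. On each face $F$, add the bubble function of $F$ times the polynomial in $\PP_{p-1}(F)$ that makes $Bv-v$ orthogonal to $\PP_{p-1}(F)$. Theorem~\ref{t:err} shows that, for a fixed $m$, this cement satisfies (C1)--(C3) and has optimal accuracy.

\section{Iterative algorithm}\label{s:algo}
\subsection{The Schwarz algorithm}
We equip $W$ with the scalar product
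\[
b(\psi,\varphi)=\sum_{k,\ell}\int_{\G^{k,\ell}}\alpha\,\psi_{k,\ell}\varphi_{k,\ell}+\beta\,\nabla_\G\psi_{k,\ell}\cdot\nabla_\G\varphi_{k,\ell}
\]
and its norm $\|\cdot\|_b$. Then $P$ and $Q$ are complementary orthogonal projections. Let $Y=X$, and let $\theta$ be a relaxation parameter. Given $g^n\in W$, find $u^n\in Y$ and $g^{n+1}\in W$ such that
\begin{align}
a(u^n,v)+b(Bu^n,Bv)&=\int_\Omega fv+b(g^n,Bv)\qquad\forall v\in Y,\label{loc}\\
g^{n+1}&=(1-\theta)g^n+\theta\,\Pi(2Bu^n-g^n).\label{upd}
\end{align}
Problem \eqref{loc} consists of independent subdomain problems. The discrete flux is the functional $b(g^n-Bu^n,\cdot)$. Thus for $\theta=1$, \eqref{upd} is the weak form of the transmission condition of the introduction, with natural conditions on the boundary of each interface. For cement (a) and $\beta=0$ this is the auxiliary variable method of \cite{GS}. We call \eqref{loc}--\eqref{upd} the \emph{one-level} algorithm.

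The \emph{two-level} algorithm enforces one constraint per interface at every step, in the manner of FETI-DP \cite{FETIDP}. We take
\[
Y=\Big\{v\in X:\ \int_{\G^{k,\ell}}[Bv]_{k,\ell}=0\quad\forall k,\ell\Big\}.
\]
In the definition of $b$ we subtract from each function its mean over $\G^{k,\ell}$, and we take $W$ modulo the null space of $b$. In both variants $V=\{v\in Y:\|QBv\|_b=0\}$, and the jumps of elements of $Y$ are measured by the original form $b$.

\emph{For the one-level algorithm the constants below may also depend on $H$. For the two-level algorithm they depend neither on $H$ nor on the number of subdomains.}

Write the solution of \eqref{loc} as $u^n=Ug^n+u_f$, where $U$ is linear and $u_f$ corresponds to $g^n=0$. The fixed points of \eqref{upd} solve the interface problem
\begin{equation}\label{itf}
Ag=\Pi Bu_f,\qquad A=\tfrac12(Id-T),\qquad T=\Pi(2BU-Id).
\end{equation}
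Its residual is $r^n=\Pi Bu_f-Ag^n$. We assume that
\begin{equation}\label{range}
H^{-1}\le\alpha\le h^{-1},\qquad0\le\alpha\beta\le1,
\end{equation}
and we set, with $h/0=\infty$,
\[
\delta=\min\Big\{\frac1{\alpha H},\ \frac h\beta,\ \max\big(\alpha h,\sqrt{\alpha\beta}\big)\Big\}.
\]
The parameters in the table of the introduction give $\delta=(H/h)^{-1/2}$ and $\delta=(H/h)^{-1/4}$.

\begin{theo}\label{t:schwarz}
Assume \eqref{range}, (C1), (C2), and also (C3) if $\beta>0$. For $0<\theta<1$, both variants of \eqref{loc}--\eqref{upd} satisfy
\[
\|r^n\|_b\le\big(1-c\,\theta(1-\theta)\,\delta\big)^n\|r^0\|_b .
\]
Moreover, for any $g^n\in W$, the solution of \eqref{loc} satisfies $\|u^n-u_h\|_*\le C\delta^{-1/2}\|r^n\|_b$.
\end{theo}

\subsection{The GMRES algorithm}
Our main result is that GMRES replaces $\delta$ by $\sqrt\delta$.

\begin{theo}\label{t:gmres}
Under the assumptions of Theorem~\ref{t:schwarz}, GMRES applied to \eqref{itf} in the scalar product $b$ satisfies, for both variants and every initial guess,
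\[
\|r^n\|_b\le2\exp\big(-c\,n\sqrt\delta\big)\,\|r^0\|_b .
\]
\end{theo}

\subsection{The NICEM case}
The NICEM method keeps the multiplier spaces of both sides, so it is not a cement in the above sense. Let $\beta=0$, $\tilde W=\prod_{k,\ell}\tilde W^{k,\ell}$ and $\pi=(\pi_{k,\ell})$. The form $b$ is now $\alpha$ times the $L^2$ product, and is defined on all traces. With the flux written as $\alpha\lambda^n$, the algorithm of \cite[Section 3.2]{JMN14} reads, for $g^n\in\tilde W$,
\begin{equation}\label{nicem}
\lambda^n+\pi u^n=g^n,\qquad a(u^n,v)-b(\lambda^n,v)=\int_\Omega fv\quad\forall v\in X,\qquad g^{n+1}=\pi\Pi(u^n-\lambda^n).
\end{equation}

\begin{theo}\label{t:nicem}
Assume (M) on both sides of each interface. Let $\alpha=\gamma h^{-1/2}$ with $\gamma>0$ fixed, and let $h$ be small enough. Then the map $g^n\mapsto g^{n+1}$ in \eqref{nicem} is a contraction in $L^2$, with factor at most $1-ch^{1/2}$. GMRES applied to its fixed point equation satisfies $\|r^n\|_b\le2\exp(-cnh^{1/4})\|r^0\|_b$. Here $c$ may also depend on $\gamma$ and $H$.
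\end{theo}

\section{Analysis of the interface operator}\label{s:an}
The GMRES estimates rest on two lemmas. The first lifts a jump by a function that is almost orthogonal to $V$ and whose trace is not too large. The exactly orthogonal lifting is a discrete double layer potential. We remove its very high and very low frequencies, which carry little energy but may have a large $b$ norm.

\begin{lem}\label{l:key}
Under the assumptions of Theorem~\ref{t:schwarz}, there is a constant $s\in(0,\frac18]$ with the following property. Let $u\in Y$, $0<\rho\le1$ and $M=\|u\|_*+\|QBu\|_b$. Then there is $w\in u+V$ such that
\begin{gather}
\|w\|_*\le CM,\qquad|a(w,v)|\le C\rho^sM\|v\|_*\quad\forall v\in V,\label{key1}\\
\|Bw\|_b\le C\rho^{-2}M.\label{key2}
\end{gather}
\end{lem}

The second lemma is a criterion for square root acceleration. For a self-adjoint operator, its condition (ii) holds with $g^\sharp=g$.

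\begin{lem}\label{l:poly}
Let $A$ act on a finite dimensional complex Hilbert space, with $E(g)^2:=\Re(Ag,g)\ge0$. Let $0<\delta\le1$, $0<s\le\frac12$ and $C_0\ge1$. Assume that, for every $g$,
\begin{itemize}
\item[(i)] $\|Ag\|\le E(g)$ and $\delta\|g\|^2\le C_0E(g)^2$;
\item[(ii)] for every $\rho\in[\delta,1]$ there is $g^\sharp$ with
\[
\|g^\sharp-g\|\le C_0\rho^{-2}E(g),\qquad|\Im(Ag,g^\sharp)|\le C_0\rho^sE(g)^2 .
\]
\end{itemize}
Then there is a real polynomial $q$ of degree at most $C\delta^{-1/2}$ with $q(0)=1$ and $\|q(A)\|\le\frac12$. The constant $C$ depends only on $C_0$ and $s$.
\end{lem}

Lemma~\ref{l:poly} is proved in Appendix~\ref{a:poly}. We now prepare the proof of Lemma~\ref{l:key}.

\subsection{Finite element estimates}
A \emph{scale} is a number $\sigma=2^{-i}H$, $i\ge0$. Let $\T_\sigma$ be the corresponding nested uniform refinements of $\T_H$. Let $Z_\sigma\subset Z$ consist of the functions that are piecewise affine on $\T_\sigma$, and let $S_\sigma=Z_\sigma\cap H^1_0(\Omega)$. We denote by $R_\sigma$ and $L_\sigma$ the orthogonal projections onto $S_\sigma$ for $a$ and for the $L^2(\Omega)$ product. Set
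\[
N_\sigma(v)=\|v\|_*+\sigma^{-1}\|v\|_{L^2(\Omega)},
\]
which decreases as $\sigma$ grows. The trace and inverse inequalities read
\begin{equation}\label{tr}
\|v\|_{0,\G}\le C\sigma^{1/2}N_\sigma(v)\quad(v\in Z),\qquad|z|_{1,\G}\le C\sigma^{-1/2}\|z\|_*\quad(z\in Z_\sigma).
\end{equation}
The second also holds on $X$, with $\sigma=h$. Hence (C1) gives, for $v\in X$ and $\sigma\ge h$,
\begin{equation}\label{B0}
\|Bv-v\|_{0,\G}\le Ch^{1/2}\|v\|_*,\qquad\|Bv\|_{0,\G}\le C\sigma^{1/2}N_\sigma(v).
\end{equation}
We also have
\begin{equation}\label{B1}
\|Bv\|_b^2\le C\alpha H\|v\|_*^2+C\beta|v|_{1,\G}^2\le C\delta^{-1}\|v\|_*^2 .
\end{equation}
In the one-level case this follows from \eqref{B0} and (C3), and it is the only source of dependence on $H$. In the two-level case $b$ ignores constants. We may then subtract from $B_{k,\ell}v_k$ the mean of $v_k$ over $\Omega^k$, and use \eqref{B0} with the trace and Poincar\'e inequalities on $\Omega^k$.

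Let $J_\sigma:Z\to Z_\sigma$ and $I_h:Z\to X$ be Scott--Zhang operators \cite{SZ} on each subdomain. We define their values on $\partial\Omega^k$ from faces in $\partial\Omega^k$, so that they also act as Scott--Zhang operators on traces. Thus
\begin{equation}\label{sz}
N_\sigma(v-J_\sigma v)\le C\|v\|_*,\qquad\sigma^{-1}\|v-J_\sigma v\|_{0,\G}+|J_\sigma v|_{1,\G}\le C|v|_{1,\G},
\end{equation}
the second estimate being for $v$ Lipschitz in each subdomain. The same holds for $I_h$ with $\sigma=h$. Averaging the nodal values of $J_\sigma v$, and setting them to zero on $\partial\Omega$, gives $O_\sigma v\in S_\sigma$. By the standard averaging estimate (see \cite{KP}), \eqref{tr} and \eqref{sz},
\begin{equation}\label{osw}
N_\sigma(v-O_\sigma v)\le C\big(\|v\|_*+\sigma^{-1/2}\|[v]\|_{0,\G}\big).
\end{equation}

Finally, for $z\in Z_\sigma$ and $v\in Z$,
\begin{align}
|a(z,v)|&\le C(\tau/\sigma)^{1/2}\|z\|_*N_\tau(v)&&(\tau\le\sigma),\label{scs}\\
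N_h(z-I_hz)&\le C(h/\sigma)^{1/2}\|z\|_*&&(h\le\sigma).\label{strip}
\end{align}
Estimate \eqref{scs} is the strengthened Cauchy--Schwarz inequality. To prove it, integrate by parts on each $K\in\T_\sigma$, where $\kappa\nabla z$ is constant, and use $\|v\|^2_{L^2(\partial K)}\le C(\tau^{-1}\|v\|_{L^2(K)}^2+\tau\|\nabla v\|^2_{L^2(K)})$. The zeroth order term is at most $\tau\|z\|_*N_\tau(v)$. For \eqref{strip}, note that $z-I_hz$ vanishes outside a layer of width $Ch$ around the faces of $\T_\sigma$. Such a layer carries a fraction at most $Ch/\sigma$ of $\int|\nabla z|^2$, and the local form of \eqref{sz} applies.

\subsection{A first technical result}
The next lemma lifts a jump in a layer of prescribed width, without a logarithmic loss at cross points.

\begin{lem}\label{l:glue}
Let $v\in X$. There is $G_hv\in v+V$ with
\begin{equation}\label{Gh}
N_h(G_hv)+h^{1/2}|G_hv|_{1,\G}\le Ch^{-1/2}\|[Bv]\|_{0,\G}.
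\end{equation}
If (C3) holds, then for each scale $t>h$ there is $G_tv\in v+V$ with
\begin{equation}\label{Gt}
N_t(G_tv)+t^{1/2}|G_tv|_{1,\G}\le C\big(t^{-1/2}\|[Bv]\|_{0,\G}+t^{1/2}|[Bv]|_{1,\G}\big).
\end{equation}
\end{lem}
{\bf Proof}. By (C1), $B$ depends only on traces. For \eqref{Gh}, take $e$ from (C2), set its nodal values inside the subdomains to zero, and use inverse inequalities. Estimate \eqref{Gt} is proved in Appendix~\ref{a:glue}.\eop

\medskip
For $\chi\in S_\sigma$ with $\sigma\ge h$, put $\hat I_h\chi=I_h\chi-G_hI_h\chi\in V$. Since $[\chi]=0$, (C1) and \eqref{sz} give $\|[BI_h\chi]\|_{0,\G}\le Ch|\chi|_{1,\G}$. By \eqref{tr}, \eqref{strip} and \eqref{Gh},
\begin{equation}\label{hat}
N_h(\chi-\hat I_h\chi)\le C(h/\sigma)^{1/2}\|\chi\|_*,\qquad|\hat I_h\chi|_{1,\G}\le C\sigma^{-1/2}\|\chi\|_* .
\end{equation}

\subsection{A second technical result}
The following lemma takes the place of elliptic regularity. Its proof is a multilevel version of Widman's hole-filling argument.

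\begin{lem}\label{l:hole}
There is a constant $s\in(0,\frac18]$ such that, for all scales $\tau\le\sigma$ and all $\phi\in H^1_0(\Omega)$ with $R_\tau\phi=0$,
\[
\|L_\sigma\phi\|_*\le C(\tau/\sigma)^s\|\phi\|_* .
\]
\end{lem}
{\bf Proof}. Let $\sigma_i=2^{-i}H$, $\phi_0=L_H\phi$, $\phi_i=(L_{\sigma_i}-L_{\sigma_{i-1}})\phi$ and $x_i=\|\phi_i\|_*$. We use the classical multilevel estimates (see \cite{BY}), valid for every $\phi\in H_0^1(\Omega)$:
\begin{equation}\label{bpx}
c\|\phi\|_*^2\le\sum_{i\ge0}x_i^2\le C\|\phi\|_*^2,\qquad N_\sigma(\phi-L_\sigma\phi)\le C\|\phi\|_* .
\end{equation}
The second, applied to $\phi_i$, gives $N_{\sigma_i}(\phi_i)\le Cx_i$ for $i\ge1$. Let $\tau=\sigma_m$ and $j\le m$. Since $a(\phi,L_{\sigma_j}\phi)=0$, \eqref{scs} yields
\[
\sum_{i\le j}x_i^2\le C\|L_{\sigma_j}\phi\|_*^2=-C\sum_{i\le j<i'}a(\phi_i,\phi_{i'})\le C\sum_{i\le j<i'}2^{-(i'-i)/2}x_ix_{i'}\le C\sum_{i\ge0}2^{-|i-j|/2}x_i^2 .
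\]
Let $0<s\le\frac18$ and $\omega_i=4^{s\max(m-i,0)}$. Multiply by $\omega_j$ and sum over $0\le j\le m$. We have $\sum_{j=i}^m\omega_j\ge(\omega_i-1)/(4^s-1)$ and $\omega_j\le2^{|i-j|/4}\omega_i$. Therefore
\[
\sum_i(\omega_i-1)x_i^2\le C(4^s-1)\sum_i\omega_ix_i^2,
\]
with $C$ independent of $s$. For small $s$ this gives $\sum\omega_ix_i^2\le2\sum x_i^2$. Hence $\|L_{\sigma_j}\phi\|_*^2\le C\omega_j^{-1}\|\phi\|_*^2$.\eop

\subsection{Proof of Lemma~\ref{l:key}}
We take $s$ from Lemma~\ref{l:hole}, and we may assume that $\rho$ is a power of $\frac12$. Since $u\in Y$,
\[
\alpha\|[Bu]\|_{0,\G}^2+\beta|[Bu]|_{1,\G}^2\le4M^2 .
\]

\noindent{\bf Step 1: high frequencies.} We construct $w_1\in u+V$ that satisfies \eqref{key1} and
\begin{equation}\label{w1}
\beta|w_1|^2_{1,\G}\le C\rho^{-4}M^2 .
\end{equation}
Let $t$ be the largest scale with $t\le\max(h,\beta)$. If $\rho^4t\le h$, let $w_1$ be the element of $u+V$ that is $a$-orthogonal to $V$. Then \eqref{w1} follows from the inverse inequality. This case includes $\beta=0$.

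Assume now that $\rho^4t>h$, so that $t\le\beta<2t$. Put $y=u-I_hJ_tu$. By \eqref{tr} and \eqref{sz}, $N_t(y)+t^{1/2}|I_hJ_tu|_{1,\G}\le CM$. By \eqref{B0} and (C3),
\[
t^{-1/2}\|[By]\|_{0,\G}+t^{1/2}|[By]|_{1,\G}\le CM .
\]
Hence \eqref{Gt} shows that $e=I_hJ_tu+G_ty\in u+V$ satisfies $\|e\|_*+t^{1/2}|e|_{1,\G}\le CM$.

We repeat this construction at the scale $\sigma=\rho t$. Put $z=J_\sigma e$, $y'=e-I_hz$ and $e'=I_hz+G_\sigma y'\in u+V$. By \eqref{sz}, (C1) and (C3),
\[
\sigma^{-1}\|By'\|_{0,\G}+|By'|_{1,\G}\le C|e|_{1,\G}\le Ct^{-1/2}M .
\]
Thus \eqref{Gt} and \eqref{strip} give
\[
\|z\|_*\le CM,\qquad\|e'-z\|_*\le C\rho^{1/2}M,\qquad t^{1/2}|e'|_{1,\G}\le CM .
\]
Let $\tau=\rho^3t$, $\chi=R_\tau z$ and $w_1=e'-\hat I_h\chi$. Since $h/\tau\le\rho$, \eqref{hat} gives $\|w_1\|_*\le CM$, estimate \eqref{w1}, and
\[
\|w_1-(z-\chi)\|_*\le C\rho^{1/2}M .
\]
It remains to estimate $a(z-\chi,v)$ for $v\in V$. Since $[v]=[v-Bv]$, \eqref{B0} and \eqref{osw} give $N_h(v-O_hv)\le C\|v\|_*$. Put $\phi=O_hv-R_\tau O_hv$. Then $a(z-\chi,O_hv)=a(z,\phi)$, so that
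\[
a(z-\chi,v)=a(z-\chi,v-O_hv)+a(z,\phi-L_{\rho^2t}\phi)+a(z,L_{\rho^2t}\phi).
\]
We have $z-\chi\in Z_\tau$ and $z\in Z_{\rho t}$. By \eqref{scs} and \eqref{bpx}, the first two terms are bounded by $C\rho^{1/2}M\|v\|_*$. By Lemma~\ref{l:hole}, the third is bounded by $C\rho^sM\|v\|_*$. So $w_1$ satisfies \eqref{key1}.

\medskip\noindent{\bf Step 2: low frequencies.} We now let $t$ be the largest scale with $t\le1/\alpha$. By \eqref{range}, $t\ge h$ and $\beta\le1/\alpha<2t$. If $t>\rho^2H$, then $\alpha H\le\rho^{-2}$, and $w=w_1$ satisfies \eqref{key2} by \eqref{B1} and \eqref{w1}.

Otherwise $\sigma=t/\rho$ and $\tau=t/\rho^2$ are scales. Since $[w_1]=[Bu]+[w_1-Bw_1]$, we have $\|[w_1]\|_{0,\G}\le Ct^{1/2}M$. By \eqref{osw}, $\phi=O_tw_1$ satisfies $N_t(w_1-\phi)\le CM$. For $\psi\in S_\sigma$,
\[
a(\phi,\psi)=a(\phi-w_1,\psi)+a(w_1,\psi-\hat I_h\psi)+a(w_1,\hat I_h\psi).
\]
We bound these terms by \eqref{scs}, \eqref{hat} and Step 1 respectively, and obtain $\|R_\sigma\phi\|_*\le C\rho^sM$. Set
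\[
\chi=L_\tau\phi=L_\tau R_\sigma\phi+L_\tau(\phi-R_\sigma\phi).
\]
By \eqref{bpx} and Lemma~\ref{l:hole}, $\|\chi\|_*\le C\rho^sM$. Therefore $w=w_1-\hat I_h\chi$ still satisfies \eqref{key1}. The splitting
\[
w=(w_1-\phi)+(\phi-L_\tau\phi)+(\chi-\hat I_h\chi)
\]
shows that $N_\tau(w)\le CM$. By \eqref{B0}, \eqref{w1} and \eqref{hat},
\[
\|Bw\|_b^2\le C\big(\alpha\tau+\rho^{-4}+\beta/\tau\big)M^2\le C\rho^{-4}M^2 .
\]
This is \eqref{key2}.\eop

\subsection{Proof of Theorem~\ref{t:schwarz}}
We complexify all spaces, and extend $a$ and $b$ as Hermitian forms. Lemmas~\ref{l:key} and~\ref{l:glue} remain valid, by separating real and imaginary parts. For $g\in W$ put $u=Ug$ and $\lambda=g-Bu$. Then
\begin{equation}\label{str}
a(u,v)=b(\lambda,Bv)\quad\forall v\in Y,\qquad Ag=P\lambda+QBu .
\end{equation}
Since $g=\lambda+Bu$, it follows that
\begin{equation}\label{en}
E(g)^2:=\Re b(Ag,g)=\|P\lambda\|_b^2+\|QBu\|_b^2+\Re b(\lambda,Bu)=\|Ag\|_b^2+\|u\|_*^2 .
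\end{equation}
At cross points $A$ may have a kernel. However, the space $W_0=PW+QBY$ contains the range of $A$ and $\Pi Bu_f$, hence every residual. We claim that
\begin{equation}\label{coer}
\delta\|g\|_b^2\le CE(g)^2\qquad\forall g\in W_0 .
\end{equation}
We have $g=Bu+P\lambda+Q\lambda$, and the first two terms are controlled by \eqref{B1} and \eqref{en}. Since $g\in W_0$, we can write $Q\lambda=QBy$ with $y\in Y$. Let $t$ be the largest scale with $t\le\max(h,\sqrt{\beta/\alpha})$, and let $e=G_ty\in Y$. Lemma~\ref{l:glue} gives
\[
N_t(e)^2+t|e|_{1,\G}^2\le C(\alpha t)^{-1}\|Q\lambda\|_b^2 .
\]
As $\alpha t\ge\delta/2$ and $\beta\le4\alpha t^2$, this and \eqref{B0} imply $\delta\|e\|_*^2+\|Be\|_b^2\le C\|Q\lambda\|_b^2$. Consequently
\[
\|Q\lambda\|_b^2=b(Q\lambda,Be)=a(u,e)-b(P\lambda,Be)\le C\delta^{-1/2}E(g)\|Q\lambda\|_b ,
\]
which proves \eqref{coer}.

The residuals satisfy $r^{n+1}=(Id-2\theta A)r^n$. By \eqref{en},
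\[
\|r^{n+1}\|_b^2\le\|r^n\|_b^2-4\theta(1-\theta)E(r^n)^2,
\]
and \eqref{coer} gives the rate.

By \eqref{coer}, there is $g\in W_0$ with $Ag=r^n$, and $\|g\|_b\le C\delta^{-1}\|r^n\|_b$. The datum $g^n+g$ has zero residual. The corresponding solution $u^*=u^n+Ug$ of \eqref{loc} thus satisfies $QBu^*=0$ and $P(g^n+g-Bu^*)=0$. Testing \eqref{loc} with $v\in V$ shows that $u^*=u_h$. Hence $\|u_h-u^n\|_*^2\le E(g)^2\le C\delta^{-1}\|r^n\|_b^2$.\eop

\subsection{Proof of Theorem~\ref{t:gmres}}
We apply Lemma~\ref{l:poly} to $A$ on $W_0$. Condition (i) follows from \eqref{en} and \eqref{coer}. For (ii), take $w$ from Lemma~\ref{l:key} applied to $u=Ug$, and note that $M\le2E(g)$. Put $v=u-w\in V$ and
\[
g^\sharp=g-2Bw=(\lambda-Bu)+2Bv\in W_0 .
\]
By \eqref{key2}, $\|g^\sharp-g\|_b\le C\rho^{-2}E(g)$. By \eqref{str},
\begin{equation}\label{real}
\Im b(P\lambda+QBu,\lambda-Bu)=-\Im\big(b(P\lambda,PBu)+b(Q\lambda,QBu)\big)=-\Im a(u,u)=0 .
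\end{equation}
Since $QBv=0$, we also have
\[
b(Ag,Bv)=b(\lambda,Bv)=a(u,v)=\|v\|_*^2+a(w,v).
\]
So $|\Im b(Ag,g^\sharp)|\le2|a(w,v)|\le C\rho^sE(g)^2$ by \eqref{key1}, which is (ii).

Let $q$ be given by Lemma~\ref{l:poly}, with degree $n_0\le C\delta^{-1/2}$. Comparing the GMRES polynomial with the powers of $q$ gives $\|r^n\|_b\le2^{-\lfloor n/n_0\rfloor}\|r^0\|_b$.\eop

\subsection{Proof of Theorem~\ref{t:nicem}}
For small $h$, \eqref{range} holds, and $\delta$ and $\alpha h$ are comparable to $h^{1/2}$. Take $f=0$, drop the index $n$, and set $Tg=\pi\Pi(u-\lambda)$ and $A=\frac12(Id-T)$. By (M),
\begin{equation}\label{pi}
\|v-\pi v\|_b\le C\sqrt\delta\,\|v\|_*\qquad\forall v\in X .
\end{equation}
Since $b(\lambda,u)=\|u\|_*^2$ and $u+\lambda=g+(u-\pi u)$, we get for small $h$
\[
\|Tg\|_b^2\le\|u-\lambda\|_b^2=\|g\|_b^2+\|u-\pi u\|_b^2-4\|u\|_*^2\le\|g\|_b^2-3\|u\|_*^2 .
\]
By (M), there is $e\in X$ with $\pi e=\lambda$ and $\|e\|_*\le C(\alpha h)^{-1/2}\|\lambda\|_b$. The identity $\|\lambda\|_b^2=a(u,e)$ and the trace inequality then give $\delta\|g\|_b^2\le C\|u\|_*^2$. This proves the contraction. It also proves condition (i) of Lemma~\ref{l:poly}, because
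\[
E^2:=\Re b(Ag,g)=\|Ag\|_b^2+\tfrac14\big(\|g\|_b^2-\|Tg\|_b^2\big)\ge\|Ag\|_b^2+\tfrac34\|u\|_*^2 .
\]

Let $y=P\lambda+Qu$, so that $Ag=\pi y$. We have
\[
\|y\|_b^2+\|u\|_*^2=\Re b(y,\lambda+u)=E^2+\Re b(y,u-\pi u),
\]
whence $\|y\|_b\le CE$. Apply Lemma~\ref{l:key} to $u$, with the mortar cement (b). Here $M\le\|u\|_*+\|Qu\|_b\le CE$. Put $v=u-w$ and
\[
g^\sharp=g-2\pi w=\pi(\lambda-u+2v).
\]
By \eqref{key2} and \eqref{B0}, $\|g^\sharp-g\|_b\le C\rho^{-2}E$. By \eqref{pi},
\[
b(Ag,g^\sharp)=b(y,\lambda-u)+2b(y,v)+O(\sqrt\delta E^2).
\]
The first term is real, as in \eqref{real}. For the second we write
\[
b(y,v)=a(u,v)-b(Q\lambda,Qv)+b(Qu,Qv),
\]
where $\|Qv\|_b=\|Q(v-Bv)\|_b\le C\sqrt\delta E$. On each interface, $[v]$ is orthogonal to the multiplier of the side chosen in (b). We may thus change the sign of that multiplier in $b(Q\lambda,Qv)$, which gives $|b(Q\lambda,Qv)|\le\|P\lambda\|_b\|Qv\|_b$. Altogether,
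\[
|\Im b(Ag,g^\sharp)|\le C(\rho^s+\sqrt\delta)E^2\le C\rho^sE^2\qquad(\delta\le\rho\le1).
\]
Lemma~\ref{l:poly} now gives the GMRES estimate as before.\eop

\subsection{Error estimates}
The solution of \eqref{pbh} does not depend on $\alpha$ and $\beta$, so optimizing them costs no accuracy. Error estimates for cements (a) and (b) are classical. For cement (c) we have the following result.

\begin{theo}\label{t:err}
There is $m$, independent of $h$ and $H$, such that cement (c) satisfies (C1)--(C3). If the solution of \eqref{pb} belongs to $\prod_kH^{p+1}(\Omega^k)$, then
\[
\|u-u_h\|_*\le Ch^p\Big(\sum_k\|u\|^2_{H^{p+1}(\Omega^k)}\Big)^{1/2}.
\]
\end{theo}
{\bf Proof}. By scaling, $B$ is a projection onto $\Phi=\prod_k\Phi^k$ whose $L^2$ norm is bounded independently of $m$. The bubble correction is bounded in $L^2$ by the Scott--Zhang error, hence by $C\bar h|v|_{1,\G}$. With an inverse inequality, this gives (C1) and (C3) for fixed $m$. For $\varphi\in\Phi$,
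\[
\|BI_h\varphi-\varphi\|_{0,\G}\le C\|I_h\varphi-\varphi\|_{0,\G}\le Ch|\varphi|_{1,\G}\le C2^{-m}\|\varphi\|_{0,\G}.
\]
Fix $m$ with $C2^{-m}\le\frac12$. Then $BI_h$ has a bounded inverse on $\Phi$. Given $v\in X$, subtracting nodal averages from $Bv$ yields $\varphi\in\Phi$ with $[\varphi]=[Bv]$ and $\|\varphi\|_{0,\G}\le C\|[Bv]\|_{0,\G}$. Any $e\in X$ with trace $I_h(BI_h)^{-1}\varphi$ satisfies (C2).

Normalize the broken $H^{p+1}$ norm of $u$ to one. Its $\PP_p$ Lagrange interpolant $u_I\in X$, and the one on $\T_{\bar h}$, have trace errors $O(h^{p+1/2})$. Since $B$ is bounded and fixes the trace of the latter, $\|[Bu_I]\|_{0,\G}\le Ch^{p+1/2}$. By \eqref{Gh}, $u_I-G_hu_I\in V$ approximates $u$ to order $h^p$ in $\|\cdot\|_*$. For $v\in V$, the consistency error is
\[
a(u,v)-\int_\Omega fv=\sum_{k,\ell}\int_{\G^{k,\ell}}(\kappa\nabla u_k\cdot{\bf n}_k)(v_k-B_{k,\ell}v_k).
\]
We may subtract from the flux its best piecewise $\PP_{p-1}$ approximation. By \eqref{B0}, the sum is then bounded by $Ch^{p-1/2}h^{1/2}\|v\|_*$. Strang's second lemma concludes the proof.\eop

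\section{Choice of the parameters}\label{s:par}
We now show that the exponents cannot be improved by any parameters $\alpha,\beta$ kept fixed during the iteration, even outside the range \eqref{range}.

\begin{theo}\label{t:sharp}
Let $\Omega=(-1,1)\times(0,1)$ be cut into two unit squares whose meshes are mirror images of each other. Take $\kappa=Id$, cement (a) with $W^{1,2}$ the trace space, and the one-level algorithm. Let $\alpha>0$ and $\beta\ge0$ be arbitrary. Set $N=h^{-1/2}$ if $\beta=0$, and $N=h^{-1/4}$ otherwise. For small $h$, the convergence factor of \eqref{loc}--\eqref{upd} is at least $1-C/N$ for all $\theta\in(0,1]$, and for some initial residual GMRES needs at least $c\sqrt N$ steps to halve it. The constants do not depend on $\alpha$ and $\beta$.
\end{theo}
{\bf Proof}. Let $a_1$ and $b_1$ be the contributions of $\Omega^1=(0,1)^2$ to $a$ and $b$. By symmetry $A$ is self-adjoint. By \eqref{str}, its eigenvalues are $\mu/(1+\mu)$ and $1/(1+\mu)$, where $\mu$ runs over the finite eigenvalues of $a_1$ relative to $b_1$ on $X_h^1$.

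Let $\xi=j\pi$, with $j\ge1$ an integer and $\xi h\le c$, and let $\xi'=(1+\xi^2)^{1/2}$. The function $z=\sin(\xi x_2)\sinh(\xi'(1-x_1))$ satisfies $a_1(z,\cdot)=\mu_jb_1(z,\cdot)$ on $X^1_h$, with
\[
\mu_j=\xi'\coth\xi'/(\alpha+\beta\xi^2).
\]
Its Lagrange interpolant has relative error $O(\xi h)$ in the norms of $a_1$ and of $b_1$. So $a_1$ has an eigenvalue $\frac12+O(\xi h)$ relative to $a_1+\mu_jb_1$. In other words, some $\mu$ equals $\mu_j(1+O(\xi h))$. Choosing the nearest admissible $j$, we find that for every real $\xi\in[1,1/h]$ the numbers
\[
\zeta_+(\xi)=\frac{\xi}{\alpha+\xi+\beta\xi^2},\qquad\zeta_-(\xi)=\frac{\alpha+\beta\xi^2}{\alpha+\xi+\beta\xi^2}
\]
satisfy
\begin{equation}\label{dist}
\operatorname{dist}(\zeta_\pm(\xi),\operatorname{spec}A)\le C\zeta_\pm(\xi)\,(\xi^{-1}+\xi h).
\end{equation}

We claim that there are $\eta>0$ and a band $[\xi_0,N\xi_0]\subset[1,1/h]$ on which one of $\zeta_\pm$ is comparable to
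\[
\eta\,\xi/\xi_0\ \text{ with }\xi_0hN^2\le1,\qquad\text{or to}\qquad\eta N\xi_0/\xi\ \text{ with }\xi_0\ge N .
\]
If $\beta=0$, take $\zeta_+$ and $\xi_0=1$ when $\alpha\ge N$, and take $\zeta_-$ and $\xi_0=N$ otherwise. If $\beta>0$, compare the three terms of the denominator.
\begin{itemize}
\item If $\alpha$ is the largest at $\xi=N$, take $\zeta_+$ and $\xi_0=1$.
\item If $\beta\xi^2$ is the largest at $\xi=N^3$, take $\zeta_+$ and $\xi_0=N^3$.
\item Otherwise $\xi$ is the largest throughout $[N,N^3]$. Take $\zeta_-$, with $\xi_0=N$ if $\alpha\ge\beta N^4$ and $\xi_0=N^2$ if not.
\end{itemize}
On this band the right side of \eqref{dist} is at most $C\eta$, and the chosen function takes all values in $[C\eta,L]$, where $L=cN\eta\le1$. So every point of $[0,L]$ is within $CL/N$ of an eigenvalue lying in $[0,L]$. In particular $A$ has an eigenvalue at most $C/N$, which proves the first assertion.

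Let $q$ have degree $n$, with $q(0)=1$ and $\|q(A)\|\le\frac12$. Let $q_*\ge1$ be the maximum of $|q|$ on $[0,L]$. Markov's inequality gives $q_*-\frac12\le(CL/N)\,2n^2q_*/L$, so $n^2\ge cN$. For a self-adjoint matrix, the worst residual reduction in $n$ GMRES steps equals the minimum of $\|q(A)\|$ over polynomials of degree at most $n$ with $q(0)=1$ \cite{GG}. This proves the second assertion.\eop

\section{Conclusions}
The Robin and Ventcel exponents predicted by Fourier analysis, and the further square root gained by GMRES, hold on general decompositions with cross points in 2D and 3D. They hold on non-matching grids with optimal accuracy and, with one coarse unknown per interface, uniformly in the number of subdomains.

Some questions remain. Theorem~\ref{t:schwarz} requires relaxation, unlike Theorem~\ref{t:nicem}. Our Ventcel results on non-matching grids use cement (c), which differs from the coupling proposed in \cite{JMN12}. We have not tracked the dependence of the constants on $p$ or on the contrast of $\kappa$.

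\appendix
\section{Proof of Lemma~\ref{l:poly}}\label{a:poly}
Put $\delta'=\delta/(2C_0)$ and $\varepsilon=s/5$. By (i), the numerical range of $A$ lies in the convex set
\[
D=\{\zeta:\ |\zeta|^2\le\Re\zeta,\ \Re\zeta\ge2\delta'\}.
\]
So $\|(A-\zeta)^{-1}\|\le1/\operatorname{dist}(\zeta,D)$ outside $D$.

\medskip\noindent{\bf Step 1: the resolvent outside a cusp.} We show that, for some $C_1$,
\begin{equation}\label{res}
\|(A-\zeta)^{-1}\|\le\frac C{|\Im\zeta|}\qquad\text{if }\ \delta'\le|\zeta|\le1\ \text{ and }\ |\Im\zeta|\ge C_1|\zeta|^{1+\varepsilon}.
\end{equation}
Let $\|g\|=1$, $r=|\zeta|$ and $\eta=\|(A-\zeta)g\|$. If $\eta\ge r$, then $\eta\ge|\Im\zeta|$. Otherwise $E(g)^2\le2r$. Apply (ii) with $\rho=\max(r^{1/5},\delta)\le Cr^{1/5}$. Then $\|g^\sharp-g\|\le Cr^{1/10}$. Taking imaginary parts in
\[
\zeta=(Ag,g^\sharp)-((A-\zeta)g,g^\sharp)-\zeta\,(g,g^\sharp-g)
\]
gives $|\Im\zeta|\le Cr^{1+\varepsilon}+C\eta$. This proves \eqref{res} for $C_1$ large enough.

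\medskip\noindent{\bf Step 2: the contour.} Let $x_0>0$ be a small constant, depending only on $C_0$ and $s$. By (i), $\|Id-A\|^2\le1-2\delta'$. If $\delta'\ge x_0$, a fixed power of $1-\zeta$ therefore proves the lemma. Assume that $\delta'<x_0$, let $n=2^\nu$ with $n\sqrt{\delta'}\ge4$, and set
\[
y_n(x)=9C_1x^{1+\varepsilon}+\sqrt x/n .
\]
On $[\delta',x_0]$ we have $y_n(x)\le2x$ and $|y_n'|\le C$. Writing $\zeta=x+iy$, define
\[
D_1=\{\delta'\le x\le x_0,\ |y|\le y_n(x)\},\qquad D_2=\{x\ge x_0,\ |\zeta|^2\le x+x_0/2\}.
\]
Estimate \eqref{res} applies whenever $\delta'\le x\le x_0$, $|\zeta|^2\le\frac32x_0$ and $|y|\ge y_n(x)$. Indeed, if $|y|\le2x$ then $C_1|\zeta|^{1+\varepsilon}\le9C_1x^{1+\varepsilon}\le|y|$. If $|y|>2x$ then $C_1|\zeta|^{1+\varepsilon}\le2C_1|\zeta|^\varepsilon|y|\le|y|$, since $x_0$ is small.

Hence the boundary of $D_1\cup D_2$ surrounds the spectrum. On it, the resolvent is bounded by
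\begin{itemize}
\item $1/\delta'$ on the segment $x=\delta'$, whose length is at most $4\delta'$;
\item $Cn/\sqrt x$ on the two arcs $y=\pm y_n(x)$;
\item $C$ on the rest, by \eqref{res} where $x=x_0$, and by the distance to $D$ on the circle.
\end{itemize}

\noindent{\bf Step 3: the polynomial.} The Fej\'er kernel
\[
F_j(\zeta)=\Big(\frac{\sin j\vartheta}{j\sin\vartheta}\Big)^2,\qquad\zeta=\sin^2\vartheta,
\]
is a real polynomial of degree $j-1$ in $\zeta$, with $F_j(0)=1$. Since $\sin j\vartheta/\sin\vartheta$ is a sum of $j$ exponentials $e^{ik\vartheta}$ with $|k|<j$, and $|\sin j\vartheta|\le e^{j|\Im\vartheta|}$, we have
\begin{equation}\label{fej}
|F_j(\zeta)|\le e^{2j|\Im\vartheta|}\min\big(1,\,j^{-2}|\zeta|^{-1}\big).
\end{equation}
In the manner of Ingham's products, set
\[
q(\zeta)=(1-\zeta)^{mn}\prod_{k=0}^\nu F_{2^k}(\zeta)^{m_k},\qquad m_k=\big\lceil n\,2^{-k(1+\varepsilon)}\big\rceil ,
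\]
where the integer $m$ is chosen below. Then $\sum_k m_k2^k\le C_2n$, with $C_2$ depending only on $\varepsilon$.

Let $\zeta\in D_1$, so that $|1-\zeta|\le1$. The function $\vartheta=\arcsin\sqrt\zeta$ is real at $x$, and its derivative is at most $x^{-1/2}$ in modulus on the segment from $x$ to $\zeta$. Hence
\[
|\Im\vartheta|\le9C_1x^{1/2+\varepsilon}+1/n .
\]
Choose $k$ with $2\le2^k\sqrt x<4$. Then $0\le k<\nu$ and $m_k\ge nx^{(1+\varepsilon)/2}/16$. We use the second entry of the minimum in \eqref{fej} for the factors of index $k$ and $\nu$, and the first entry for the others. This gives
\[
|q(\zeta)|\le\frac1{n^2x}\exp\Big(2C_2+18C_1C_2\,nx^{1/2+\varepsilon}-\tfrac1{16}\,nx^{(1+\varepsilon)/2}\Big)\le\frac{e^{2C_2}}{n^2x},
\]
provided that $18C_1C_2x_0^{\varepsilon/2}\le\frac1{16}$. This is the last condition on $x_0$.

On $D_2$, $|\Im\vartheta|$ is bounded and $|1-\zeta|^2\le1-x_0/2$. We can thus fix $m$, independently of $n$, so that $|q|\le e^{-n}$ on $D_2$. Cauchy's formula now yields
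\[
\|q(A)\|\le\frac C{n^2\delta'}+\frac Cn\int_{\delta'}^{x_0}x^{-3/2}\,dx+Ce^{-n}\le\frac C{n\sqrt{\delta'}} .
\]
This is at most $\frac12$ for some $n\le C\delta^{-1/2}$, and $\deg q\le(m+C_2)n$.\eop

\section{Proof of the estimate (\ref{Gt})}\label{a:glue}
By (C3), $\psi=Bv$ defines a Lipschitz function $\psi_k$ on each $\partial\Omega^k$, which vanishes on the faces in $\partial\Omega$. We first construct $e\in Z$, Lipschitz in each subdomain, such that
\begin{equation}\label{cont}
[e]=[\psi],\qquad N_t(e)^2+t|e|_{1,\G}^2\le C\big(t^{-1}\|[\psi]\|_{0,\G}^2+t|[\psi]|_{1,\G}^2\big).
\end{equation}
In \eqref{cont} we may replace $t$ by a small fixed multiple of $t$. Take a partition of unity with gradients $O(1/t)$, subordinate to balls of radius $t$ whose doubles have bounded overlap. It is enough to treat the case where $\psi$ is supported in one such ball ${\cal B}$, and to find $e$ supported in $2{\cal B}$.

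Since $\Omega$ is Lipschitz, there is a spherical cap of fixed size of unit vectors $\omega$ such that $y+\varrho\omega\in\Omega$ for all $y\in\overline\Omega\cap{\cal B}$ and $0<\varrho\le t$. The number of faces of $\T_H$ that meet $2{\cal B}$ is bounded. So we can choose $\omega$ in this cap with $|\omega\cdot{\bf n}_F|\ge c$ for all these faces $F$.

For a face $F$ of an interface, let $j_F=\psi_k-\psi_\ell$, where $\omega$ points from $\Omega^\ell$ into $\Omega^k$. Define
\[
e_F(y+\varrho\omega)=(1-\varrho/t)\,j_F(y)\qquad(y\in F,\ 0<\varrho<t),
\]
and $e_F=0$ outside this prism. Let $e=\sum_Fe_F$, the sum being over the interface faces that meet ${\cal B}$. The term $e_F$ has the required jump across $F$. Its only other jumps are across the sides $\Sigma+(0,t)\omega$ of the prism, where $\Sigma$ is a subsimplex of $F$ of dimension $d-2$.

These other jumps cancel. Fix $\Sigma$ and a point $y$ in its relative interior. The hyperplane through $\Sigma$ parallel to $\omega$ splits the faces that contain $\Sigma$ into two groups. Turn around $\Sigma$ from the direction $-\omega$ to the direction $\omega$, on either side of this hyperplane. Each $\psi_k$ is continuous, so the sum of the $j_F(y)$ over each group telescopes. Both sums equal $\psi_{k_+}(y)-\psi_{k_-}(y)$, where $\Omega^{k_\pm}$ is the subdomain entered from $y$ in the direction $\pm\omega$, and $\psi=0$ for the exterior of $\Omega$. Hence the contributions of the two groups agree on $\Sigma+(0,t)\omega$.

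It follows that $e$ is Lipschitz in each subdomain and that $[e]=[\psi]$. It vanishes outside $\Omega$ and has no jump across $\partial\Omega$, so $e\in Z$. By transversality, the coordinates $(y,\varrho)$ have bounded distortion, and so does the projection along $\omega$ from any face meeting $2{\cal B}$ onto the hyperplane of $F$. Differentiating each $e_F$ inside its prism therefore gives
\[
\|e\|^2_{L^2(\Omega)}\le Ct\|[\psi]\|_{0,\G}^2,\qquad
t^{-1}\sum_k\|\nabla e\|_{L^2(\Omega^k)}^2+|e|_{1,\G}^2\le C\big(t^{-2}\|[\psi]\|_{0,\G}^2+|[\psi]|^2_{1,\G}\big).
\]
This proves \eqref{cont}.

Finally, set $G_tv=I_he+G_h(v-I_he)\in v+V$. By \eqref{sz}, $N_t(I_he)\le CN_t(e)$ and $|I_he|_{1,\G}\le C|e|_{1,\G}$. By (C1) and \eqref{sz}, the jump $[B(v-I_he)]=[e-BI_he]$ has $L^2$ norm at most $Ch|e|_{1,\G}$. So \eqref{Gh} gives
\[
N_h(G_h(v-I_he))\le Ch^{1/2}|e|_{1,\G},\qquad|G_h(v-I_he)|_{1,\G}\le C|e|_{1,\G}.
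\]
Since $h\le t$, \eqref{Gt} follows from \eqref{cont}.\eop

\end{document}
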